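\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\can}{\operatorname{can}}
\newcommand{\wan}{\operatorname{wan}}
\newcommand{\CO}{\operatorname{CO}}
\newcommand{\PC}{\operatorname{PC}}
\newcommand{\PS}{\operatorname{PS}}
\newcommand{\FRL}{\operatorname{FRL}}
\newcommand{\Fekete}{\operatorname{Fekete}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\diag}{\operatorname{diag}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{mainth}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
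\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{fact}{Fact}[section]

\begin{document}

\title[A tower formula for the Fekete energy]{A tower formula for the Fekete
energy of iterated preimages in non-archimedean and complex dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $f$ be a rational function of degree $d>1$ over a possibly non-archimedean
field. Okuyama bounded the Fekete energy of the iterated preimages of a point,
from above and below, by the distances from that point to the critical orbits
of $f$. He deduced equidistribution of order $O(\sqrt{kd^{-k}})$ outside a set
of capacity $0$. We give a short proof of these results. Sorting pairs of
preimages according to whether they have the same image gives an exact formula,
valid for arbitrary multiplicities, which reduces the energy to the
discriminant of a single fiber of $f$. The resulting energy bounds are slightly
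sharper than the original ones and hold for separable maps in any
characteristic.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $K$ is an algebraically closed field, complete under a non-trivial
absolute value. In the archimedean case we take $K=\bC$ with its usual absolute
value. We write $[z,w]\le 1$ for the chordal metric on $\bP^1=\bP^1(K)$ and
$B[w,r]$ for its open balls. The Berkovich projective line is $\sP^1$, and
$\rho$ is the path metric on the hyperbolic space $\sH^1=\sP^1\setminus\bP^1$,
which is empty when $K=\bC$.

Fix a rational function $f\in K(z)$ of degree $d>1$. The Dirac measure at
$a\in\sP^1$ is denoted by $(a)$, and its pullback under $f^k$ is
\begin{gather*}
 (f^k)^*(a)=\sum_{w\in f^{-k}(a)}\deg_w(f^k)\cdot(w).
\end{gather*}
The points of $\bP^1$ with a finite backward orbit form the exceptional set
$E(f)$. For every other $a\in\sP^1$, the measures $(f^k)^*(a)/d^k$ converge
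weakly to the equilibrium measure $\mu_f$. This is due to Brolin \cite{Brolin},
Lyubich \cite{Lyubich} and Freire, Lopes and Ma\~n\'e \cite{FLM} over $\bC$,
and to Favre and Rivera-Letelier \cite{FR10} over non-archimedean fields.

For $K=\bC$ and $C^2$-test functions, the speed of convergence was estimated by
Drasin and Okuyama \cite{DO}. Recently Hao and Ji \cite{HJ} and Okuyama
\cite{Oku26} obtained the order $O(kd^{-k})$ in that setting for every $a$
which is not a superattracting periodic point. For $C^1$-test functions, Favre
and Rivera-Letelier \cite{FR06} obtained the order $O(\sqrt{kd^{-k}})$ when $f$
and $a$ are algebraic. Okuyama \cite{Oku13} treated general $K$ by estimating
the energy defined below. Our purpose is to give a simpler proof of his energy
estimate and of its consequences. Theorems \ref{th:energy}--\ref{th:derived}
and Proposition \ref{th:cauchy} are his, up to small improvements, and are
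numbered as in the arXiv version of \cite{Oku13}. No result of that paper is
used in the proofs.

\begin{definition}
Let $\Phi_f$ be the $f$-kernel on $\sP^1$, that is, the negative of the
normalized Arakelov Green function of $\mu_f$ (see Section \ref{sec:facts}).
For finitely supported measures $\nu,\nu'$ on $\sP^1$, put
\begin{gather*}
 I(\nu,\nu'):=\int_{\sP^1\times\sP^1\setminus\diag_{\bP^1}}
 \Phi_f\,\rd(\nu\times\nu'),
\end{gather*}
where $\diag_{\bP^1}=\{(z,z);z\in\bP^1\}$. For $a\in\sP^1$ and $k\ge 0$, the
\emph{Fekete energy} is
\begin{gather*}
 \cE_f(k,a):=d^{-2k}I\bigl((f^k)^*(a),(f^k)^*(a)\bigr).
\end{gather*}
For $a\in\bP^1$, we also put
\begin{gather*}
 \eta_{a,k}:=\max_{w\in f^{-k}(a)}\deg_w(f^k),\qquad
 D_{a,k}:=\sum_{w\in f^{-k}(a)}(\deg_w(f^k))^2.
\end{gather*}
Thus $\eta_{a,k}$ is non-decreasing in $k$, and
$d^k\le D_{a,k}\le d^k\eta_{a,k}$.
\end{definition}

\begin{definition}
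Suppose that $K$ has characteristic $0$. Let $C(f)\subset\bP^1$ be the critical
set of $f$. Sums and products over $C(f)$ count multiplicities, and so have
$2d-2$ terms. A point is \emph{wandering} if its forward orbit is infinite, and
\emph{preperiodic} otherwise. Let $C(f)_{\wan}$ be the set of wandering
critical points, let $\CO(f)_{\wan}:=\bigcup_{j\ge 1}f^j(C(f)_{\wan})$, and let
$\PC(f)$ be the closure of $\bigcup_{j\ge 1}f^j(C(f))$ in $\bP^1$. The
\emph{proximity} of the critical orbits to $a\in\bP^1$ at time $j$ is
\begin{gather*}
 \Lambda_j(a):=\sum_{c\in C(f)\setminus f^{-j}(a)}
 \frac{1}{d^j}\log\frac{1}{[f^j(c),a]}\ge 0.
\end{gather*}
\end{definition}

The main theorem is the following.

\begin{mainth}\label{th:energy}
For all $a\in\sH^1$ and $k\in\bN$,
\begin{gather}
 \cE_f(k,a)=\Phi_f(a,a)/d^k,\label{eq:hyperbolic}
\end{gather}
and $\Phi_f(a,a)$ is a locally bounded function of $a\in(\sH^1,\rho)$.

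Suppose that $K$ has characteristic $0$. There are constants $C_f>0$ and
$C_{f,a}\ge 0$, with $C_{f,a}=0$ unless $a\in\CO(f)_{\wan}$, such that for all
$a\in\bP^1$ and $k\in\bN$,
\begin{multline}
 -\sum_{j=1}^k\eta_{a,j-1}\Lambda_j(a)-C_f\sum_{j=1}^k\eta_{a,j-1}-C_{f,a}\\
 \le d^k\cE_f(k,a)\le
 -\sum_{j=1}^k\Lambda_j(a)+C_f\sum_{j=1}^k\eta_{a,j-1}.\label{eq:main}
\end{multline}
\end{mainth}

\begin{remark}
The estimate in \cite[Theorem 1]{Oku13} has $\eta_{a,j}$ in place of
$\eta_{a,j-1}$ and has $C_{f,a}$ in the upper bound too, so it follows from
\eqref{eq:main}. Since $\Phi_f(a,a)\le 0$, the bounds printed there for
$a\in\sH^1$ are to be read with $|\Phi_f(a,a)|$. We use characteristic $0$ in
Theorem \ref{th:energy} only to know that the Wronskian of $f$ is not
identically zero. Hence \eqref{eq:main} holds for every separable $f$, if
critical points are counted as zeros of the Wronskian.
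\end{remark}

The proof is a count of pairs. Two distinct points of $f^{-k}(a)$ either have
distinct images or lie in one fiber of $f$. The pairs of the first kind
contribute exactly $d$ times the energy sum of $f^{-(k-1)}(a)$. So everything
is expressed through one function, the energy of a single fiber of $f$. This
function is essentially the logarithm of a discriminant, and we need it only at
regular values of $f$ and only up to a bounded error.

\begin{remark}
The proof in \cite{Oku13} writes $\cE_f(k,a)$ as an average of renormalized
leading Taylor coefficients of $f^k$. It establishes a chain rule for these,
evaluates them by means of the bifurcation potential, and then corrects for the
critical points lying in each fiber (Lemmas 3.3--3.8 there). The count of pairs
holds whatever the multiplicities are, which makes these steps unnecessary.

We keep from \cite{Oku13} the use of the Riesz formula (Lemma \ref{th:Riesz})
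and of the factorization of $f'$, the bounding of multiplicities between $1$
and $\eta_{a,j}$, and the separation of preperiodic from wandering critical
points. The count of pairs (Lemma \ref{th:tower}) is a weighted analogue of the
classical formula for discriminants in a tower. For simple roots it corresponds
to the formulas for discriminants of iterates of Aitken, Hajir and Maire
\cite{AHM}, Cullinan and Hajir \cite{CH}, and Jones and Manes \cite{JM}.
\end{remark}

We turn to the consequences of Theorem \ref{th:energy}.

\begin{definition}
Suppose that $K$ has characteristic $0$. The \emph{non-Fekete locus}
$E_{\Fekete}(f)$ consists of $E(f)$ and of all $a\in\sP^1$ for which
$\cE_f(k,a)$ does not tend to $0$. Let $\cJ(f)\subset\bP^1$ be the classical
Julia set. Let $\PS(f)$ be the union of the \emph{presingular domains}, that
is, of the Berkovich Fatou components which are not wandering and lie neither
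in a (super)attracting basin nor, when $K=\bC$, in a parabolic basin. Fix any
$C_0>0$ (a particular value is chosen in \cite{Oku13}), and put
\begin{gather*}
 E_{\wan}(f):=\bigcup_{c\in C(f)_{\wan}\cap(\cJ(f)\cup\PS(f))}\
 \bigcap_{n\in\bN}\bigcup_{j\ge n}B[f^j(c),\exp(-C_0d^j)].
\end{gather*}
A point $c\in\bP^1$ is \emph{pre-recurrent} if its orbit meets its omega-limit
set $\omega(c)\subset\bP^1$.
\end{definition}

\begin{mainth}\label{th:locus}
Suppose that $K$ has characteristic $0$. The set $E_{\wan}(f)$ has capacity $0$
and contains $E_{\Fekete}(f)\setminus E(f)$. For each pre-recurrent
$c\in C(f)_{\wan}$, the set $E_{\Fekete}(f)$ contains a dense
$G_\delta$-subset of $\omega(c)$.
\end{mainth}

For a $C^1$-test function $\phi$ on $\sP^1$, let $\langle\phi,\phi\rangle^{1/2}$
be its Dirichlet norm and $\Lip(\phi)$ its chordal Lipschitz constant on
$\bP^1$. Put $\|\phi\|:=\max\{\Lip(\phi),\langle\phi,\phi\rangle^{1/2}\}$ and
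\begin{gather*}
 e_k(a,\phi):=\left|\int_{\sP^1}\phi\,\rd
 \left(\frac{(f^k)^*(a)}{d^k}-\mu_f\right)\right|.
\end{gather*}
The inequalities in the next three statements hold for all such $\phi$ and all
$k\in\bN$, with constants independent of both.

\begin{proposition}\label{th:cauchy}
There is $C_{\FRL}>0$, depending only on $f$, such that
\begin{gather*}
 e_k(a,\phi)\le
 \begin{cases}
  \langle\phi,\phi\rangle^{1/2}\sqrt{|\cE_f(k,a)|} & (a\in\sH^1),\\
  C_{\FRL}\|\phi\|\sqrt{|\cE_f(k,a)|+kd^{-2k}D_{a,k}} & (a\in\bP^1).
 \end{cases}
\end{gather*}
\end{proposition}

For $a\in\bP^1$, set
\begin{gather*}
 \theta_{a,k}:=\max\Biggl\{\frac{1}{d^k}\sum_{j=1}^k\eta_{a,j},\
 k\frac{D_{a,k}}{d^{2k}}\Biggr\}\le kd^{-k}\eta_{a,k}.
\end{gather*}

\begin{mainth}\label{th:order}
If $a\in\sH^1$, then
$e_k(a,\phi)\le\langle\phi,\phi\rangle^{1/2}\sqrt{|\Phi_f(a,a)|d^{-k}}$.
If $K$ has characteristic $0$ and $a\in\bP^1$, then
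\begin{gather*}
 e_k(a,\phi)\le C_{\FRL}\|\phi\|
 \sqrt{\max_{1\le j\le k}\Lambda_j(a)+C_f+C_{f,a}+1}\cdot\sqrt{\theta_{a,k}}.
\end{gather*}
\end{mainth}

\begin{mainth}\label{th:derived}
Suppose that $K$ has characteristic $0$. Each $a\in\bP^1\setminus E_{\wan}(f)$
admits a constant $C>0$ with
\begin{gather*}
 e_k(a,\phi)\le C\|\phi\|\sqrt{\theta_{a,k}}.
\end{gather*}
Each ball $B[a_0,r_0]$ with $0<r_0<[a_0,\PC(f)]$ admits a constant $C'>0$ with
\begin{gather*}
 \sup_{a\in B[a_0,r_0]}e_k(a,\phi)\le C'\|\phi\|\sqrt{kd^{-k}}.
\end{gather*}
\end{mainth}

By Fact \ref{th:degree} below, the first bound is $O(\sqrt{kd^{-k}})$ unless
$a$ is one of the finitely many superattracting periodic points.

Section \ref{sec:facts} lists the standard facts that we use. The four theorems
are proved in Section \ref{sec:proof}, and Proposition \ref{th:cauchy}, which
is independent of them, in Section \ref{sec:error}.

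\section{Background}\label{sec:facts}

For potential theory on $\sP^1$ we refer to \cite{BR10} and \cite{FR06}, and
over $\bC$ also to \cite{Tsuji}.

The chordal metric extends to a symmetric, separately continuous kernel
$\delta_{\can}:\sP^1\times\sP^1\to[0,1]$, which vanishes exactly on
$\diag_{\bP^1}$. For non-archimedean $K$, the number $-\log\delta_{\can}(z,w)$
is the $\rho$-length of the common part of the segments joining the Gauss point
$\cS_{\can}$ to $z$ and to $w$. The \emph{chordal potential} of a finite
positive measure $\sigma$ is $\int\log\delta_{\can}(\cdot,w)\rd\sigma(w)$. By
Frostman's theorem, a Borel set of positive capacity carries a probability
measure with bounded chordal potential.

\begin{fact}[{\cite[Chapter 10]{BR10}, \cite[\S 6]{FR06}}]\label{th:kernel}
The $f$-kernel has the form
\begin{gather*}
 \Phi_f(z,w)=\log\delta_{\can}(z,w)-g_f(z)-g_f(w),
\end{gather*}
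where the dynamical Green function $g_f$ is continuous on $\sP^1$. For every
$w\in\sP^1$,
\begin{gather*}
 \Delta\Phi_f(\cdot,w)=(w)-\mu_f,\qquad
 \int_{\sP^1}\Phi_f(\cdot,w)\rd\mu_f=0.
\end{gather*}
We have $f^*\mu_f=d\cdot\mu_f$ and $f_*\mu_f=\mu_f$. The Laplacian $\Delta$
commutes with $f^*$, and its kernel consists of the constants. There are $H>0$
and $\kappa\in(0,1]$ such that $|g_f(z)-g_f(w)|\le H[z,w]^\kappa$ on $\bP^1$.
\end{fact}

We put $M:=2\sup_{\sP^1}|g_f|$, so that $\Phi_f$ and $\log\delta_{\can}$ differ
by at most $M$.

For non-archimedean $K$, a $C^1$-test function is a continuous function $\phi$
on $\sP^1$ which is locally constant off a finite subtree of $\sH^1$ and is
$C^1$ on that subtree with respect to $\rho$. In this case
$\langle\phi,\phi\rangle=\int(\rd\phi/\rd\rho)^2\rd\rho$. Over $\bC$, the term
$C^1$ has its usual meaning and
$\langle\phi,\phi\rangle=\frac{1}{2\pi}\int|\nabla\phi|^2\rd x\rd y$.

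\begin{fact}[{\cite[(32), (33)]{FR06}}]\label{th:CS}
Let $\sigma$ be a probability measure on $\sP^1$ with continuous chordal
potential, and put $U:=\int\Phi_f(\cdot,w)\rd\sigma(w)$. Then
$\Delta U=\sigma-\mu_f$ and $\int U\rd\mu_f=0$, so $U$ has Dirichlet integral
$-\int U\Delta U=-\iint\Phi_f\rd\sigma\rd\sigma$. The Cauchy--Schwarz
inequality for the Dirichlet form reads
\begin{gather*}
 \left|\int\phi\,\rd(\sigma-\mu_f)\right|^2\le
 \langle\phi,\phi\rangle\left(-\iint\Phi_f\rd\sigma\rd\sigma\right)
\end{gather*}
for every $C^1$-test function $\phi$.
\end{fact}

\begin{fact}\label{th:degree}
Suppose that $K$ has characteristic $0$, and let $a\in\bP^1$. If $a$ is not a
superattracting periodic point, then an orbit segment ending at $a$ visits each
critical point at most once, so $\eta_{a,j}\le 2^{2d-2}$. If $a\notin E(f)$,
then $\eta_{a,j}\le d^2(d^3-1)^{j/3}$. Indeed, $f$ has at most two totally
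ramified points, so $\deg_z(f^3)=d^3$ forces $z$ into a totally ramified cycle,
hence into $E(f)$.
\end{fact}

\section{Proof of Theorems \ref{th:energy}, \ref{th:locus}, \ref{th:order}
and \ref{th:derived}}\label{sec:proof}

We write $\nu(x)$ for the mass of a measure $\nu$ at $x$, and abbreviate $(z)$
to $z$ inside $I$. The first lemma is well known; see
\cite[Theorem 10.18]{BR10}.

\begin{lemma}[Riesz formula]\label{th:Riesz}
For all $z,x\in\sP^1$ and $n\ge 0$,
\begin{gather}
 \sum_{w\in f^{-n}(x)}\deg_w(f^n)\Phi_f(z,w)=\Phi_f(f^n(z),x).\label{eq:Riesz}
\end{gather}
\end{lemma}

\begin{proof}
As functions of $z$, both sides have Laplacian $(f^n)^*(x)-d^n\mu_f$ and
$\mu_f$-mean $0$, by Fact \ref{th:kernel}.
\end{proof}

If $a\in\sH^1$, then $f^{-k}(a)\subset\sH^1$, so no pair is omitted from the
sum defining $\cE_f(k,a)$. Integrating \eqref{eq:Riesz}, with $n=k$ and $x=a$,
against $(f^k)^*(a)$ gives \eqref{eq:hyperbolic}. Local boundedness follows
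from $|\Phi_f(a,a)+\rho(a,\cS_{\can})|\le M$.

For the rest of this section, $K$ has characteristic $0$. For $x\in\bP^1$, let
\begin{gather*}
 q(x):=I(f^*(x),f^*(x))
\end{gather*}
be the energy of the fiber over $x$.

\begin{lemma}[Tower formula]\label{th:tower}
For every finitely supported measure $\nu$ on $\bP^1$,
\begin{gather*}
 I(f^*\nu,f^*\nu)=d\cdot I(\nu,\nu)+\sum_x\nu(x)^2q(x).
\end{gather*}
\end{lemma}

\begin{proof}
The left side is $\sum_{x,y}\nu(x)\nu(y)I(f^*(x),f^*(y))$. If $x\neq y$, the
two fibers are disjoint, so no pair is omitted and \eqref{eq:Riesz} gives
$I(f^*(x),f^*(y))=d\cdot\Phi_f(x,y)$. The terms with $x=y$ give the last sum.
\end{proof}

For $z,w\in\bP^1$, put $\ell(z,w):=\log(1/[z,w])$ if $z\neq w$, and
$\ell(z,z):=0$. Then $\ell$ is finite and non-negative, and
\begin{gather}
 |I(z,w)+\ell(z,w)|\le M,\qquad
 \Lambda_j(a)=d^{-j}\sum_{c\in C(f)}\ell(f^j(c),a).\label{eq:ell}
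\end{gather}

\begin{lemma}\label{th:fiber}
There is $A>0$ such that for all $x\in\bP^1$,
\begin{gather*}
 \Bigl|q(x)+\sum_{c\in C(f)}\ell(f(c),x)\Bigr|\le A.
\end{gather*}
\end{lemma}

\begin{proof}
The constants implied by $O(1)$ and $\asymp$ depend only on $f$. Write
$f=F_1/F_0$ with coprime polynomials, and put $|z|_+:=\max\{1,|z|\}$. Then
$\max\{|F_0(z)|,|F_1(z)|\}\asymp|z|_+^d$. The Wronskian $W:=F_0F_1'-F_0'F_1$
vanishes at the finite critical points, and $\infty$ has multiplicity
$2d-2-\deg W$ in $C(f)$. So for $z\in K$,
\begin{gather*}
 f^\#(z):=\lim_{u\to z}\frac{[f(u),f(z)]}{[u,z]}
 \asymp\frac{|W(z)|\,|z|_+^2}{\max\{|F_0(z)|,|F_1(z)|\}^2}
 \asymp\prod_{c\in C(f)}[c,z].
\end{gather*}

The quantity to be bounded is finite for each $x$, so we may discard the
finitely many points of $f(C(f)\cup\{\infty\})$. Then $f^{-1}(x)$ consists of
$d$ simple points of $K$. For each of them, say $z$, \eqref{eq:Riesz} gives
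\begin{align*}
 \sum_{w\in f^{-1}(x)\setminus\{z\}}\Phi_f(z,w)
 &=\lim_{u\to z}\bigl(\Phi_f(f(u),f(z))-\Phi_f(u,z)\bigr)\\
 &=\log f^\#(z)+O(1)=\sum_{c\in C(f)}\Phi_f(c,z)+O(1).
\end{align*}
Summing over $z$ and using \eqref{eq:Riesz} again, we get
$q(x)=\sum_c\Phi_f(f(c),x)+O(1)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main}]
Put $\nu_j:=(f^j)^*(a)$. Since $I(\nu_0,\nu_0)=0$, Lemma \ref{th:tower} gives
the exact formula
\begin{gather}
 d^k\cE_f(k,a)=\sum_{j=1}^k\frac{1}{d^j}\sum_x\nu_{j-1}(x)^2q(x).
 \label{eq:exact}
\end{gather}
For $c\in C(f)$, set
\begin{gather*}
 s_j(c):=\frac{1}{d^j}\sum_x\nu_{j-1}(x)\ell(f(c),x)\ge 0.
\end{gather*}
The measure $\nu_{j-1}$ has mass $d^{j-1}$, and
$\nu_{j-1}(x)\le\nu_{j-1}(x)^2\le\eta_{a,j-1}\nu_{j-1}(x)$. Since $\ell\ge 0$,
Lemma \ref{th:fiber} shows that the $j$-th term of \eqref{eq:exact} lies
between
\begin{gather}
 -\eta_{a,j-1}\Bigl(\sum_cs_j(c)+A\Bigr)\quad\text{and}\quad
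 -\sum_cs_j(c)+A\eta_{a,j-1}.\label{eq:between}
\end{gather}
It remains to compare $s_j(c)$ with $p_j(c):=d^{-j}\ell(f^j(c),a)$, whose sum
over $c$ is $\Lambda_j(a)$. By \eqref{eq:ell},
\begin{gather*}
 |s_j(c)-p_j(c)|\le M+d^{-j}|R_j(c)|,\qquad
 R_j(c):=I(f(c),\nu_{j-1})-I(f^j(c),a).
\end{gather*}

If $f^j(c)\neq a$, then $R_j(c)=0$ by \eqref{eq:Riesz}. If $f^j(c)=a$, then
$p_j(c)=0\le s_j(c)$. In both cases $s_j(c)\ge p_j(c)-M$. With
\eqref{eq:between}, this proves the upper bound for any $C_f\ge A+(2d-2)M$.

For the lower bound, let $T$ be the union of the forward orbits of the
preperiodic critical points, a finite set. By \eqref{eq:Riesz}, the difference
$I(v,f^*(x))-I(f(v),x)$ vanishes unless $x=f(v)$. Hence, for $v\in T$ and
$x\in\bP^1$, its absolute value is at most a constant $A'$ depending only on
$f$. By linearity,
\begin{gather*}
 |I(v,\nu_n)-I(f(v),\nu_{n-1})|\le A'd^{n-1}\qquad(v\in T,\ n\ge 1).
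\end{gather*}
For preperiodic $c$, we add these inequalities over $(v,n)=(f^i(c),j-i)$,
$1\le i<j$, and obtain $|R_j(c)|\le A'd^j$. Therefore
\begin{gather*}
 s_j(c)\le p_j(c)+M+A',
\end{gather*}
except possibly for the pairs $(c,j)$ with $c$ wandering and $f^j(c)=a$. Each
$c$ occurs in at most one such pair, and there are none unless
$a\in\CO(f)_{\wan}$. Let $C_{f,a}$ be the sum of $\eta_{a,j-1}s_j(c)$ over these
pairs, and let $C_f:=A+(2d-2)(M+A')$. The lower bound now follows from
\eqref{eq:between}.
\end{proof}

This completes the proof of Theorem \ref{th:energy}. In particular, for
$a\in\bP^1$,
\begin{gather}
 |\cE_f(k,a)|\le\Bigl(\max_{1\le j\le k}\Lambda_j(a)+C_f+C_{f,a}\Bigr)
 \frac{1}{d^k}\sum_{j=1}^k\eta_{a,j}.\label{eq:absolute}
\end{gather}
One more lemma is needed for the consequences.

\begin{lemma}\label{th:bounded}
If $a\in\bP^1\setminus E_{\wan}(f)$, then $\sup_j\Lambda_j(a)<\infty$.
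\end{lemma}

\begin{proof}
We show that $\ell(f^j(c),a)=O(d^j)$ for each $c\in C(f)$. This is clear if $c$
is preperiodic. If $c\in C(f)_{\wan}\cap(\cJ(f)\cup\PS(f))$, it holds by the
definition of $E_{\wan}(f)$.

Any other $c$ is wandering and lies in a wandering Fatou component or in the
basin of a (super)attracting or parabolic cycle $Z$. We claim that some ball
$V=B[c,r]$ satisfies $a\notin f^j(V)$ for all large $j$. In a wandering
component, the sets $f^j(V)$ are pairwise disjoint for small $r$, which
suffices. In a basin, $f^j(V)$ tends uniformly to $Z$ for small $r$, so it is
enough to arrange that $f^j(V)$ misses $Z$ for large $j$. This is automatic if
$Z$ is parabolic. Otherwise, take a forward invariant open neighborhood $U$ of
$Z$ with $U\cap f^{-1}(Z)=Z$. Then $U\setminus Z$ is open and forward
invariant, and it contains some $f^m(c)$ because $c$ is wandering. So it
contains $f^m(V)$ for small $r$, and the claim follows.

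For large $j$, every $w\in f^{-j}(a)$ thus satisfies $[c,w]\ge r$, and
\eqref{eq:Riesz} gives $\Phi_f(f^j(c),a)\ge d^j(\log r-M)$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{th:locus}$]
The function
\begin{gather*}
 u:=\sum_{c\in C(f)}\sum_{j\ge 1}d^{-j/2}\log\delta_{\can}(\cdot,f^j(c))
\end{gather*}
is the chordal potential of a finite measure, and $u=-\infty$ on $E_{\wan}(f)$.
By Fubini's theorem, $\int u\,\rd\sigma>-\infty$ for every probability measure
$\sigma$ with bounded chordal potential. So $E_{\wan}(f)$ has capacity $0$.

If $a\notin E(f)\cup E_{\wan}(f)$, then $\cE_f(k,a)\to 0$. For $a\in\sH^1$ this
follows from \eqref{eq:hyperbolic}, and for $a\in\bP^1$ from
\eqref{eq:absolute}, Lemma \ref{th:bounded} and Fact \ref{th:degree}.

For the last assertion we follow the Baire category argument of \cite{Oku13}.
If $c\in C(f)_{\wan}$ is pre-recurrent, then every sufficiently late tail of
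its orbit is a dense subset of the complete metric space $\omega(c)$. Hence
\begin{gather*}
 \omega(c)\cap\bigcap_{n\in\bN}\bigcup_{k\ge n}B[f^k(c),\exp(-d^{3k})]
\end{gather*}
is a dense $G_\delta$-subset of $\omega(c)$. Let $a$ belong to it. Since
$f^k(c)=a$ for at most one $k$, we have $\Lambda_k(a)\ge d^{2k}$ for infinitely
many $k$. For these $k$, the upper bound in \eqref{eq:main} and
$\eta_{a,j-1}\le d^{j-1}$ give $\cE_f(k,a)\le-d^k+C_f$.
\end{proof}

\begin{proof}[Proof of Theorems $\ref{th:order}$ and $\ref{th:derived}$]
Theorem \ref{th:order} is Proposition \ref{th:cauchy} combined with
\eqref{eq:hyperbolic} and \eqref{eq:absolute}. Together with Lemma
\ref{th:bounded}, it gives the first part of Theorem \ref{th:derived}. For the
second part, put $r:=[a_0,\PC(f)]-r_0>0$. Every $a\in B[a_0,r_0]$ has distance
at least $r$ from $\PC(f)$. So $\Lambda_j(a)\le(2d-2)\log(1/r)$, $C_{f,a}=0$
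and $\theta_{a,k}=kd^{-k}$, and Theorem \ref{th:order} applies.
\end{proof}

\section{Proof of Proposition \ref{th:cauchy}}\label{sec:error}

We use the regularization method of Favre and Rivera-Letelier \cite{FR06}, with
circle averages over $\bC$ as in Fili and Pottmeyer \cite{FP}. Okuyama
\cite{Oku16, OkuMahler} extended it to divisors containing $\infty$. We take
chordal circles instead of Euclidean ones, so that $\infty$ plays no special
role. This removes the changes of coordinates, the auxiliary periodic cycles
and the Koebe estimates used in \cite[\S 4]{Oku13}.

Put $N:=d^k$ and $\nu:=(f^k)^*(a)$. If $a\in\sH^1$, then Fact \ref{th:CS}
applies to $\sigma=\nu/N$ and gives the assertion. Suppose that $a\in\bP^1$,
and put $\epsilon:=N^{-1/\kappa}\le 1/N\le 1/2$.

For $z\in\bP^1$, we define a probability measure $\lambda_z$ supported on
$\{\delta_{\can}(\cdot,z)=\epsilon\}$. For non-archimedean $K$, it is the Dirac
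measure at the point of the segment from $\cS_{\can}$ to $z$ whose
$\rho$-distance from $\cS_{\can}$ is $\log(1/\epsilon)$. For $K=\bC$, it is the
uniform measure on the circle $\{[\cdot,z]=\epsilon\}$. The chordal potential
of $\lambda_z$ is continuous, and for all $u\in\sP^1$,
\begin{gather}
 \int\log\delta_{\can}(u,\cdot)\rd\lambda_z\ge
 \log\max\{\delta_{\can}(u,z),\epsilon\}-\epsilon.\label{eq:potential}
\end{gather}
Indeed, for non-archimedean $K$ the left side equals
$\log\max\{\delta_{\can}(u,z),\epsilon\}$. For $K=\bC$, rotate the sphere so
that $z=0$. The circle becomes $\{|w|=r\}$ with $r/\sqrt{1+r^2}=\epsilon$, and
the left side is
\begin{gather*}
 \log\frac{\max\{|u|,r\}}{\sqrt{1+|u|^2}}+\frac12\log(1-\epsilon^2),
\end{gather*}
where the fraction is at least $\max\{[u,0],\epsilon\}$ and the last term is at
least $-\epsilon$.

The H\"older bound for $g_f$ and the Lipschitz bound for $\phi$ extend by
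continuity from $\bP^1\times\bP^1$ to $\sP^1\times\bP^1$, with $\delta_{\can}$
in place of the chordal metric. Hence
\begin{gather}
 \left|\int g_f\rd\lambda_z-g_f(z)\right|\le\frac{H}{N},\qquad
 \left|\int\phi\,\rd\lambda_z-\phi(z)\right|\le\frac{\Lip(\phi)}{N}.
 \label{eq:move}
\end{gather}
Applying \eqref{eq:potential} twice, and then \eqref{eq:move}, we find for all
$z,w\in\bP^1$ that
\begin{gather*}
 \iint\Phi_f\rd\lambda_z\rd\lambda_w\ge
 \log\max\{[z,w],\epsilon\}-g_f(z)-g_f(w)-\frac{2H+2}{N}.
\end{gather*}
The first three terms on the right add up to at least $\Phi_f(z,w)$ if
$z\neq w$, and to at least $\log\epsilon-M$ if $z=w$. So the measure
$\sigma:=N^{-1}\sum_z\nu(z)\lambda_z$ satisfies
\begin{align*}
 -\iint\Phi_f\rd\sigma\rd\sigma
 &\le-\cE_f(k,a)+\frac{D_{a,k}}{N^2}\left(\frac{k\log d}{\kappa}+M\right)
 +\frac{2H+2}{N}\\
 &\le|\cE_f(k,a)|+C_1\frac{kD_{a,k}}{N^2},
\end{align*}
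where $C_1:=\kappa^{-1}\log d+M+2H+2$ and we used $D_{a,k}\ge N$. By Fact
\ref{th:CS} and \eqref{eq:move},
\begin{gather*}
 e_k(a,\phi)\le\frac{\Lip(\phi)}{N}+\langle\phi,\phi\rangle^{1/2}
 \sqrt{|\cE_f(k,a)|+C_1kD_{a,k}/N^2}.
\end{gather*}
Since $1/N\le\sqrt{kD_{a,k}/N^2}$, the proposition holds with
$C_{\FRL}:=1+\sqrt{C_1}$.\qed

\end{document}
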